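\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\tO}{\tilde{O}}
\newcommand{\opt}{\Delta^\star}

\title{Additive One Approximation for Minimum Degree Spanning Tree:\\ A Short Proof via Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected graph with $n$ nodes and $m$ edges, and let $\opt$ be the smallest maximum degree of a spanning tree of $G$. Bhattacharya, Farokhnejad and Wang proved that a spanning tree of maximum degree at most $\opt+1$ can be found deterministically in $\tO(mn^{3/4})$ time. Together with Saranurak, they later improved this to $\tO(mn^{2/3})$. Both proofs develop a theory of ``augmenting chains'' and a special procedure for finding them.

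We give a short, self-contained proof of the $\tO(mn^{2/3})$ bound, and hence of both results. In our proof the chains are ordinary shortest paths in a digraph that has $O(m)$ arcs and only ever loses arcs. Distances in this digraph show that a chain can be applied and that many chains exist. A textbook search finds them.
\end{abstract}

\section{Introduction}

The \emph{minimum degree spanning tree} problem asks, given a connected undirected graph $G=(V,E)$ with $n$ nodes and $m$ edges, for a spanning tree whose maximum degree is as small as possible. We write $\opt$ for the optimum. Since the problem contains Hamiltonian path, degree $\opt+1$ is the best guarantee one can expect in polynomial time.

F\"urer and Raghavachari~\cite{FR92,FR94} achieved this guarantee in $\tO(mn)$ time.\footnote{The notation $\tO(\cdot)$ suppresses factors polylogarithmic in $n$.} The first polynomial speedup, to $\tO(mn^{3/4})$, is the main theorem of Bhattacharya, Farokhnejad and Wang~\cite{BFW26}. Bhattacharya, Farokhnejad, Saranurak and Wang~\cite{BFSW26} then reached $\tO(mn^{2/3})$. We give a simpler proof of the main theorem of~\cite{BFW26}, in this stronger form.

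\begin{theorem}\label{thm:main}
A spanning tree of $G$ with maximum degree at most $\opt+1$ can be computed deterministically in $\tO(mn^{2/3})$ time, and in particular in $\tO(mn^{3/4})$ time.
\end{theorem}

The bound is not new; the contribution is the proof. It assumes nothing beyond graph search and the union--find data structure.

\paragraph{Remark.}
As in~\cite{BFW26}, each node $v$ may have its own degree bound $b(v)\ge1$. Replace the parameter $k$ below by $b(v)$, and $(k-1)|W|$ by $\sum_{w\in W}(b(w)-1)$. The same proof then finds a spanning tree with all degrees at most $b(v)+1$, or correctly reports that none has all degrees at most $b(v)$.

\paragraph{Other Related Work.}
Our outline comes from~\cite{BFW26}: grow a forest, run the F\"urer--Raghavachari procedure inside small subtrees to obtain \emph{atoms}, apply many short chains of swaps per round, and prove progress by following a growing set of high-degree nodes. Discarding only the regions that a chain modifies, and the resulting amount of progress per round, already appear in~\cite{BFSW26}. That paper also obtains degree $\lceil(1+\epsilon)\opt\rceil+1$ in $\tO(m/\epsilon^2)$ time, improving on~\cite{DHZ20,CQT21}; we do not reprove this. Our search is the phase method of Dinic~\cite{Din70} and Hopcroft and Karp~\cite{HK73}, used under deletions in the spirit of Even and Shiloach~\cite{ES81}. Counting the components left after removing a node set is the standard lower bound for this problem~\cite{Win89,FR94}. Section~\ref{sec:overview} explains what is different here.

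\section{Notations and Preliminaries}

We assume $n\ge2$, and write $c(H)$ for the number of components of a graph $H$. An edge \textbf{leaves} a node set if exactly one of its ends is in the set. A \textbf{forest} is an acyclic subgraph of $G$ with node set $V$. In a rooted forest, $T_x$ is the set of descendants of $x$; every node is its own descendant and ancestor. Fix an integer $k\ge1$. A forest is \textbf{valid} if all its degrees are at most $k+1$, and a node is \textbf{full} if its degree equals $k+1$.

\paragraph{Knowledge of $\opt$.}
We will describe a procedure that, for any $k$, takes $\tO(mn^{2/3})$ time and either returns a valid spanning tree or gives up. It never gives up when $k\ge\opt$. Binary search over $\{1,\dots,n\}$ finds a value $k$ on which the procedure succeeds, such that either $k=1$ or it gives up on $k-1$. In both cases $k\le\opt$, so the tree found has maximum degree at most $\opt+1$.

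\subsection{Basic Building Blocks: Pieces and Atoms}

\begin{lemma}\label{lem:tough}
If $k\ge\opt$, then $c(G-W)\le(k-1)|W|+1$ for every $W\subseteq V$.
\end{lemma}
\begin{proof}
Remove the nodes of $W$ one at a time from an optimal spanning tree. Each removal increases the number of components by at most $k-1$.
\end{proof}

Let $F$ be a rooted forest and $W\subseteq V$. A \textbf{$W$-piece} is a set $T_x$, disjoint from $W$, such that $x$ is a root or a child of a node of $W$. Each $W$-piece is a component of $F-W$, so different $W$-pieces are disjoint.

\begin{lemma}\label{lem:pieces}
There are at least $c(F)+\sum_{w\in W}(\deg_F(w)-2)$ different $W$-pieces.
\end{lemma}
\begin{proof}
Call $x$ a candidate if it is a root or a child of a node of $W$. There are at least $c(F)+\sum_{w\in W}(\deg_F(w)-1)$ candidates. If $x$ is a candidate and $T_x$ meets $W$, take a highest node $w\in T_x\cap W$. Then $x$ is the lowest candidate among the ancestors of $w$, so $w$ determines $x$. Hence at most $|W|$ candidates fail to give a piece.
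\end{proof}

The next lemma is the local procedure of F\"urer and Raghavachari. We include its proof.

\begin{lemma}[\cite{FR92,FR94}]\label{lem:atoms}
Given a valid forest $F$ and a set $L\subseteq V$, one can compute in $\tO(m)$ time a set $B\subseteq L$ of full nodes with the following properties. Call the node sets of the components of $F[L\setminus B]$ \textbf{atoms}.
\begin{enumerate}
\item[(a)] No edge of $G$ joins two different atoms in the same component of $F[L]$.
\item[(b)] Given an atom $A$ and a node $u\in A$, one can replace $F[A]$ by a spanning tree of $G[A]$, in $\tO(|A|)$ time, so that the forest stays valid and $u$ is not full. We call this \textbf{reducing} $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $B$ equal to the set of full nodes of $L$. While an edge $xy\in E$ violates (a), remove from $B$ every node $u\in B$ on the path from $x$ to $y$ in $F$. With each such $u$, record $xy$ and an edge $e_u$ of this path that is incident on $u$. Atoms only grow, and (a) holds at the end.

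We show by induction that (b) holds at all times. If $u$ was never in $B$, there is nothing to do. Otherwise, just before $u$ left $B$, the ends of its recorded edge $xy$ were in different atoms $A_x$ and $A_y$, neither containing $u$. Recursively reduce $x$ in $A_x$ and $y$ in $A_y$. The edge $e_u$ lies inside neither atom, so it still separates $x$ from $y$ in their tree. Insert $xy$ and delete $e_u$. The forest is valid, $u$ is not full, and all changes are inside the atom that $u$ joined. Since $A_x$, $A_y$ and $\{u\}$ are disjoint, the recursion visits each node at most once.

To compute $B$, root the components of $F[L]$, and keep the atoms and their top nodes in a union--find structure. Examine each edge of $G$ within a component of $F[L]$ once, after both its ends are outside $B$. With the atoms contracted, trace the path between its ends by repeatedly moving up from the end whose top node is deeper. No two atoms are adjacent in $F$, so this takes $O(1)$ steps, plus $O(1)$ for each node that leaves $B$. Such a node then scans its edges, and merges with the atoms next to it in $F$. The total time is $\tO(m)$.
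\end{proof}

\section{Technical Overview}\label{sec:overview}

We start from the empty forest and reduce its number $f$ of components to one. Suppose a tree $S$ of the forest has a non-full node $u$ with a neighbor $v\notin S$. If $v$ is not full, we insert $uv$. If $v$ is full, we still insert $uv$, and we cut off a subtree hanging from $v$. That subtree then takes the role of $S$. By Lemma~\ref{lem:atoms}, any node of an atom can serve as $u$. We allow subtrees of at most $\theta=\Theta(n/f)$ nodes, and sequences of at most $\theta$ such moves.

In~\cite{BFW26} these sequences are augmenting chains, defined by a list of nesting conditions. They are found through a relaxed notion of chain, a pruned layering, and a backward search with its own data structure. The algorithm of~\cite{BFSW26} also uses chains and pseudo-chains, and interleaves the search with the merging of regions.

We instead compute the atoms once per round and form a digraph. Descending a forest edge has length $0$, and following an edge out of an atom has length $1$. Three facts then carry the proof.
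\begin{itemize}
\item On a shortest path, the $i$th subtree lies within distance $i-1$ of the source, and the rest of the path lies beyond it. So the swaps create no cycle (Section~\ref{sec:paths}).
\item If no short path is left, then distance balls around the source yield node sets whose removal leaves more and more components of $G$. This is impossible until $\Omega(f/\theta)$ paths have been applied (Section~\ref{sec:count}).
\item The digraph only loses arcs, so at most $\theta$ phases of Dinic's method exhaust the short paths (Section~\ref{sec:search}).
\end{itemize}
The same round works for every $f\ge2$, so no second algorithm is needed for small $f$.

\section{Augmenting Paths}\label{sec:paths}

A \textbf{round} starts from a valid forest $F_0$ with $f\ge2$ components. Set $\theta:=\lceil 8n/f\rceil$ and root each tree of $F_0$ arbitrarily. Throughout the round, the words root, child and ancestor, and the sets $T_x$, refer to $F_0$. A node $x$ is \textbf{light} if $|T_x|\le\theta$. Apply Lemma~\ref{lem:atoms} to $F_0$, with $L$ the set of light nodes. The resulting set $B$ and the atoms stay fixed during the round. Each atom is a connected set of light nodes, so it has at most $\theta$ nodes.

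The round modifies a forest $F$, initially $F_0$. Every atom starts out \textbf{fresh} and may later become \textbf{used}.
\begin{itemize}
\item A node $x$ is \textbf{live} if it is light and $T_x$ meets no used atom.
\item A node $v$ is \textbf{open} if it lies in a fresh atom, or if $v\notin B$ and $v$ is not full in $F$.
\end{itemize}
Thus the descendants of a live node are live, every live node lies in $B$ or in a fresh atom, and no node of $B$ is open.

\begin{invariant}\label{inv}
The forest $F$ is valid. Every live node has the same incident edges in $F$ as in $F_0$. For every fresh atom $A$, we have $F[A]=F_0[A]$, and no edge of $F\setminus F_0$ has an end in $A$.
\end{invariant}

By the last condition, Lemma~\ref{lem:atoms}(b) still lets us reduce any node of a fresh atom in $F$.

\paragraph{The Digraph.}
The digraph $D$ has node set $V\cup\{s,t\}$ and the following $O(m)$ arcs.
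\begin{itemize}
\item For each live node $x$, a \textbf{down arc} of length $0$ into $x$. It comes from the parent of $x$, or from $s$ if $x$ is a root.
\item For each live node $u$ in an atom, and each neighbor $v$ of $u$ in $G$ outside that atom, an arc $u\to v$ of length $1$. If $v$ is open, there is also an arc $u\to t$ of length $1$, labeled $v$.
\end{itemize}
Let $d(v)$ be the distance from $s$ to $v$ in the current digraph $D$.

Consider a shortest $s$--$t$ path $P$, of length $\ell$. Write its arcs of length $1$, in order, as $u_i\to v_i$ for $1\le i<\ell$, followed by $u_\ell\to t$ with label $v_\ell$. For $i<\ell$ the node $v_i$ is not open, since otherwise an arc $u_i\to t$ would give a shorter path. So $v_i$ lies in no fresh atom, and $P$ must leave it by a down arc. Hence $P$ has the form
\[
s\to r_1\leadsto u_1\to v_1\to r_2\leadsto u_2\to\cdots\to v_{\ell-1}\to r_\ell\leadsto u_\ell\to t,
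\]
where $r_1$ is a live root, $r_{i+1}$ is a live child of $v_i$, and each $\leadsto$ is a possibly empty sequence of down arcs. Let $S_i:=T_{r_i}$, so that $u_i\in S_i$.

\begin{lemma}\label{lem:shortest}
The following hold for every $i\in\{1,\dots,\ell\}$.
\begin{enumerate}
\item[(a)] Every fresh atom is contained in $S_i$ or disjoint from it.
\item[(b)] If $i<\ell$, then no atom contained in $S_i$ has an open neighbor outside itself.
\item[(c)] $S_i$ contains none of $v_i,u_{i+1},v_{i+1},\dots,u_\ell,v_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Atoms are connected in $F_0$. No edge of $F_0$ leaves $S_1$, and for $i>1$ the only one leaving $S_i$ goes to $v_{i-1}$, which lies in no fresh atom. This gives (a).

All nodes of $S_i$ are live and can be reached from $r_i$ by down arcs, so $d\le i-1$ on $S_i$. An atom violating (b) would therefore give $d(t)\le i<\ell$.

We have $d(u_j)=j-1$ for all $j$, and $d(v_j)=j$ for $j<\ell$. This proves (c) for every node except $v_\ell$. Suppose $v_\ell\in S_i$. Being live and open, $v_\ell$ lies in a fresh atom $A\subseteq S_i$. Its neighbor $u_\ell$ is open and lies in a different atom. This contradicts (b) if $i<\ell$, and Lemma~\ref{lem:atoms}(a) if $i=\ell$.
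\end{proof}

To \textbf{apply} $P$, we perform three steps.
\begin{enumerate}
\item Reduce $u_1,\dots,u_\ell$, and also $v_\ell$ if it lies in a fresh atom. Mark the atoms involved as used.
\item Delete the edges $v_ir_{i+1}$ for $1\le i<\ell$.
\item Insert the edges $u_iv_i$, in the order $i=\ell,\ell-1,\dots,1$.
\end{enumerate}
The atoms in Step 1 are distinct by Lemma~\ref{lem:shortest}(a) and (c). We call those of $u_1,\dots,u_{\ell-1}$ \textbf{inner}, and the remaining one or two \textbf{final}.

\begin{lemma}\label{lem:apply}
Applying a shortest $s$--$t$ path $P$ preserves Invariant~\ref{inv} and decreases $c(F)$ by one. Moreover:
\begin{enumerate}
\item[(a)] $D$ gains no arc, and loses every arc of $P$.
\item[(b)] Afterwards, no arc of $D$ enters a node of an inner atom of $P$.
\item[(c)] The degree increases of the nodes outside the inner atoms of $P$ sum to at most $4\theta$.
\end{enumerate}
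\end{lemma}
\begin{proof}
Step 1 keeps $F$ a valid forest with the same components. By Lemma~\ref{lem:shortest}(a), it does not change the edges leaving any $S_i$. So by Invariant~\ref{inv}, after Step 2 no edge of $F$ leaves any $S_i$. By Lemma~\ref{lem:shortest}(c), the edge $u_iv_i$ leaves $S_i$, while the edges inserted before it in Step 3 do not. Each insertion therefore joins two different components. We delete $\ell-1$ edges and insert $\ell$, so $c(F)$ drops by one.

In Steps 2 and 3, each of $v_1,\dots,v_{\ell-1}$ loses an edge and gains one. The only other nodes that gain an edge are $u_1,\dots,u_\ell,v_\ell$. They gain one each, and none is full after Step 1. So $F$ stays valid. Each final atom receives at most $\theta-1$ new edges in Step 1, so the sum in (c) is at most $4(\theta-1)+2$.

Every end of a changed edge is an ancestor of a node in a newly used atom, with one possible exception: $v_\ell$, when it was open and in no fresh atom. In that case $v_\ell$ was not live to begin with. So no changed edge has an end that is still live. An atom that stays fresh contains no $u_i$ or $v_i$, so it gains no incident edge and loses no internal edge. The invariant follows.

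For (a), clearly no node becomes live. No node becomes open either. Indeed, a node outside $B$ that is not open is full, lies in no fresh atom, and is not live. Its edges change only if it is some $v_i$ with $i<\ell$, and then its degree stays the same. So $D$ gains no arc. All nodes from $r_i$ down to $u_i$ cease to be live, which removes every arc of $P$.

For (b), the nodes of an inner atom $A$ are no longer live, so no down arc enters them. An arc of length $1$ into $A$ would start in another fresh atom, whose nodes were open before $P$ was applied. Lemma~\ref{lem:shortest}(b) rules this out.
\end{proof}

\section{Our Algorithm}

A round applies shortest $s$--$t$ paths, one after another, as long as $d(t)\le\theta$. Let $q$ be the number of paths it applies. The next two lemmas are proved in Sections~\ref{sec:count} and~\ref{sec:search}.

\begin{lemma}\label{lem:progress}
If $k\ge\opt$, then $q\ge f/(28\theta)$.
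\end{lemma}

\begin{lemma}\label{lem:time}
For every $k$, a round can be carried out deterministically in $\tO\big(m\,(1+\min\{q,\theta\})\big)$ time.
\end{lemma}

\subsection{Description of Our Algorithm}

Start with the empty forest. While the current forest has $f\ge2$ components, run a round on it, and give up if $q<f/(28\theta)$. When one component remains, return the forest.

\subsection{Analysis of Our Algorithm: Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:apply}, the forest is always valid, and each round removes $q$ components. By Lemma~\ref{lem:progress}, we never give up when $k\ge\opt$. It remains to bound the time. Every round except possibly the last has $q\ge f/(28\theta)$, and in particular $q\ge1$.

In a round with $f>n^{2/3}$ we have $\theta=O(n^{1/3})$. Unless it is the last round, it multiplies $f$ by $1-\Omega(n^{-1/3})$. So there are $O(n^{1/3}\log n)$ such rounds, and each takes $\tO(mn^{1/3})$ time by Lemma~\ref{lem:time}.

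The rounds with $f\le n^{2/3}$ apply at most $n^{2/3}$ paths altogether, and each takes $\tO(m(1+q))$ time. The total is $\tO(mn^{2/3})$ in both cases. Binary search on $k$ now gives the theorem. \qed

\section{Key Property of a Finished Round: Proof of Lemma~\ref{lem:progress}}\label{sec:count}

Consider the end of the round, when $d(t)>\theta$. For $0\le j\le\theta$, let
\[
W_j:=\{v\in V:\ v\text{ is not open and }d(v)\le j\}.
\]
Pieces are taken in the rooted forest $F_0$. A piece $T_x$ is called live if $x$ is live.

\begin{claim}\label{cl:component}
For $0\le j<\theta$, every live $W_j$-piece is a component of $G-W_{j+1}$.
\end{claim}
\begin{proof}
Let $T_x$ be such a piece. A down arc enters $x$ from $s$ or from $W_j$, so $d\le j$ on $T_x$. A node of $B$ in $T_x$ would then belong to $W_j$, so there is none. Thus $T_x$ lies within one fresh atom. It is that whole atom, because the parent of $x$, if there is one, is not open. In particular, $T_x$ is connected and disjoint from $W_{j+1}$.

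Every edge $uv\in E$ with $u\in T_x$ and $v\notin T_x$ now gives an arc $u\to v$, so $d(v)\le j+1$. The node $v$ is not open, since $d(t)>j+1$. Hence $v\in W_{j+1}$.
\end{proof}

\begin{claim}\label{cl:many}
For $0\le j<\theta$, there are at least $f+(k-1)|W_j|-n/\theta-7q\theta$ live $W_j$-pieces.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:apply}(a) and (b), the inner atoms of all $q$ paths are unreachable from $s$, so they are disjoint from $W_j$.

The nodes of $W_j\cap B$ are full in $F_0$. The other nodes of $W_j$ are full in $F$, and by Lemma~\ref{lem:apply}(c) their degrees grew by at most $4q\theta$ in total. So $\sum_{w\in W_j}\deg_{F_0}(w)\ge(k+1)|W_j|-4q\theta$. Lemma~\ref{lem:pieces} then gives at least $f+(k-1)|W_j|-4q\theta$ pieces.

A piece that is not live has more than $\theta$ nodes or meets a used atom. Pieces are disjoint, so at most $n/\theta$ are of the first kind. An inner atom is connected in $F_0-W_j$, so it meets at most one piece. A final atom has at most $\theta$ nodes, so it meets at most $\theta$ pieces. Each path has fewer than $\theta$ inner atoms and at most two final atoms. Hence at most $3q\theta$ pieces are of the second kind.
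\end{proof}

The two claims and Lemma~\ref{lem:tough} give, for $0\le j<\theta$,
\[
c(G-W_{j+1})\ \ge\ f+(k-1)|W_j|-\frac n\theta-7q\theta\ \ge\ c(G-W_j)+\Big(f-1-\frac n\theta-7q\theta\Big).
\]
Sum these $\theta$ inequalities. Since $c(G-W_\theta)\le n$, the term in parentheses is at most $n/\theta$. Using $f\ge2$ and $\theta\ge8n/f$, we conclude that
\[
7q\theta\ \ge\ f-1-\frac{2n}{\theta}\ \ge\ \frac f2-\frac f4\ =\ \frac f4 .
\]
This proves Lemma~\ref{lem:progress}. \qed

\section{Computing the Paths: Proof of Lemma~\ref{lem:time}}\label{sec:search}

\paragraph{Maintaining $F$ and $D$.}
Computing the atoms and building $D$ takes $\tO(m)$ time. Each atom is used at most once, so all changes to $F$ take $\tO(n)$ time. When an atom becomes used, we walk up from each of its nodes, marking nodes as not live, until we pass a root or meet a node that is already not live. Only $v_\ell$ and the nodes of newly used atoms can cease to be open. A node ceases to be live at most once and ceases to be open at most once, and each time we scan its edges to delete the affected arcs. All these updates take $\tO(m)$ time per round.

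\paragraph{Finding the Paths.}
We work in phases. A phase first computes the distances $d$, by breadth-first search with lengths $0$ and $1$. If $\ell:=d(t)>\theta$, the round ends. Otherwise, call an arc $x\to y$ \emph{tight} if $d(x)$ is finite and $d(y)-d(x)$ equals the length of the arc. Here $d$ keeps its values from the start of the phase. The tight arcs form an acyclic digraph, because arcs of length $0$ point down the forest.

Run a depth-first search from $s$ along the tight arcs still in $D$. Whenever the search retreats over an arc, discard that arc for the rest of the phase. Whenever it reaches $t$, apply the path found and restart from $s$. The phase ends when no tight arc out of $s$ remains.

Since $D$ gains no arcs, distances never decrease. So each path found, having length $\ell$, is a shortest path in the current $D$. For the same reason, a discarded arc never again lies on a tight path to $t$. Every arc that the search traverses is either discarded or deleted by Lemma~\ref{lem:apply}(a), so the phase takes $O(m)$ time apart from the updates counted above.

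An $s$--$t$ path of length $\ell$ consists of tight arcs, so none is left when the phase ends. Thus every phase but the last applies at least one path and strictly increases $d(t)$, which is an integer in $[1,\theta]$ at the start of such a phase. There are therefore at most $1+\min\{q,\theta\}$ phases. \qed

\end{document}
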